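\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Hess}{\operatorname{Hess}}
\numberwithin{equation}{section}

\begin{document}
\title[Covariant Riesz transforms]{Covariant Riesz Transforms beyond Bounded Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta_j$ be the Hodge Laplacian on the $j$-forms of a complete $n$-manifold. We prove that $\nabla(\Delta_j+\kappa)^{-1/2}$ is bounded on $L^p$ once the curvature is small as a multiplier between the Bessel potential spaces of orders $1$ and $-1$. The bound is independent of the dimension and has the optimal order in $p$. Under an $L^q$ curvature bound with $n/2<q<n$, this gives the sharp range $1<p\le nq/(n-q)$. A bound on the Ricci curvature does not suffice: we construct a complete Ricci-flat $4$-manifold on which the estimate for $1$-forms and the Calder\'on--Zygmund inequality fail for every $p>2$. On noncollapsed manifolds with bounded Ricci curvature both hold for $p<4$, and they hold for all $p$ on all such manifolds exactly when $n\le4$.
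\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On $\IR^n$, the $L^p$-boundedness of the Riesz transform says that the gradient and the square root of the Laplacian define the same Sobolev norm. Strichartz \cite{Str83} asked how much of this survives on a complete Riemannian manifold. Bakry \cite{Bak87} showed that a lower Ricci bound makes $d(\Delta+\kappa)^{-1/2}$ bounded on $L^p$ for all $1<p<\infty$ and $\kappa>0$. Coulhon and Duong \cite{CD03} conjectured that no hypothesis is needed when $p\le2$. Chen, Jiang, Li and Li \cite{CJLL26} recently proved this by the obstacle method of Ouyang, Spector and Stockdale \cite{OSS26}, and Ouhabaz \cite{Ouh26} extended the method to magnetic Schr\"odinger operators.

Throughout, $M$ is complete and connected, of dimension $n\ge2$. We write $\Delta_j=\nabla^*\nabla+V_j$ for the Hodge Laplacian on $j$-forms, $\Delta=\Delta_0\ge0$, and $p^*=\max\{p,p'\}$ where $1/p+1/p'=1$. The local covariant Riesz transform is $\nabla(\Delta_j+\kappa)^{-1/2}$. For $p\le2$ it was studied by Thalmaier--Wang \cite{TW04}, Baumgarth--Devyver--G\"uneysu \cite{BDG23} and Cheng--Thalmaier--Wang \cite{CTW22}. It was conjectured in \cite{BDG23} to be bounded for all $p$ when $Rm$ and $\nabla Rm$ are bounded. This was proved in \cite{CTW25}, under a lower Ricci bound and Kato conditions on the curvature and some of its derivatives. Han and Wang dispensed with the derivatives.

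\begin{theorem}[\cite{HW26}]\label{thm:HW}
If $|Rm|\le\Lambda$, $1<p<\infty$ and $\kappa\ge\kappa_0(n,\Lambda,p)$, then $\|\nabla(\Delta_j+\kappa)^{-1/2}\|_{p,p}\le C(n,p,\Lambda,\kappa)$ for all $j$.
\end{theorem}

We remove both the pointwise curvature bound and the dependence of the constant on the geometry. For a function $w\ge0$ and $\kappa>0$, put
\[
[w]_{p,\kappa}:=\big\|(\Delta+\kappa)^{-1/2}\,w\,(\Delta+\kappa)^{-1/2}\big\|_{p,p}\in[0,\infty].
\]
This is the norm of a positive operator on scalar functions, and $[w]_{p,\kappa}\le\|w\|_\infty/\kappa$.

\begin{theorem}[\textbf{Main result}]\label{thm:main}
There are $\varepsilon_n>0$, depending only on $n$, and an absolute constant $C_0$ with the following property. If $1<p<\infty$, $\kappa>0$ and $[\,|Rm|\,]_{p,\kappa}\le\varepsilon_n$, then
\begin{equation}\label{eq:main}
\|\nabla(\Delta_j+\kappa)^{-1/2}\|_{p,p}\le C_0\,p^*,\qquad j=0,\dots,n.
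\end{equation}
\end{theorem}

We assume no lower Ricci bound, volume doubling or heat kernel estimate. The order $p^*$ is optimal. Indeed, on $\IR^n$ scaling bounds the left side from below by the norm of a classical Riesz transform, which is $\cot(\pi/2p^*)$ \cite{IM96}. Theorem \ref{thm:bundle} gives the same result on any Hermitian bundle.

\begin{corollary}\label{cor:all}
Let $1<p<\infty$ and $\Lambda>0$.
\begin{itemize}
\item[(i)] If $|Rm|\le\Lambda$, then \eqref{eq:main} holds for $\kappa\ge\Lambda/\varepsilon_n$. If also $V_j\ge-K$ with $K\ge0$, then for every $\kappa>K$,
\[
\|\nabla(\Delta_j+\kappa)^{-1/2}\|_{p,p}\le C_0\,p^*\Big(1+\frac{\Lambda}{\varepsilon_n(\kappa-K)}\Big).
\]
\item[(ii)] If $\int|Rm|^2\phi^2\le\Lambda^2\int(|\nabla\phi|^2+\phi^2)$ for all $\phi\in C_c^\infty(M)$, then \eqref{eq:main} holds for $\kappa\ge C(n)(1+\Lambda p^*)^2$.
\end{itemize}
\end{corollary}

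Under integral curvature bounds we obtain the exact range of exponents. Collapsing is allowed.

\begin{theorem}\label{thm:Lq}
For $n/2<q<\infty$ there is $\varepsilon(n,q)>0$ with the following property. Suppose that for some $\rho>0$,
\begin{equation}\label{eq:Lq}
\sup_{x\in M}\ \rho^2\Big(\fint_{B_\rho(x)}|Rm|^q\Big)^{1/q}\le\varepsilon(n,q).
\end{equation}
Then \eqref{eq:main} holds for all $\kappa\ge\kappa_0(n,p,q)\rho^{-2}$, provided that
\[
1<p<\infty\quad\text{and}\quad\frac1p\ge\frac1q-\frac1n.
\]
If $q<n$, there is a manifold satisfying \eqref{eq:Lq} on which $\nabla(\Delta_1+\kappa)^{-1/2}$ is unbounded on $L^p$ for all $p>nq/(n-q)$ and all large $\kappa$.
\end{theorem}

\begin{remark}
By volume comparison, \eqref{eq:Lq} holds for small $\rho$ whenever $Ric$ is bounded below and $\sup_x\fint_{B_1(x)}|Rm|^q<\infty$.
\end{remark}

For $p\le2$ only a lower bound on $V_j$ matters. The next statement comes from carrying the method of \cite{OSS26,CJLL26,Ouh26} over to bundles. It is the starting point of our proofs.

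\begin{theorem}\label{thm:weak}
If $\kappa\ge0$ and $V_j\ge-\kappa$, then $\nabla(\Delta_j+\kappa)^{-1/2}$ is of weak type $(1,1)$ with constant $2$, and its $L^p$ norm is at most $C_0p^*$ for $1<p\le2$.
\end{theorem}

A principal application of covariant Riesz transforms is the Calder\'on--Zygmund inequality
\begin{equation}\tag{$\mathrm{CZ}_p$}\label{CZ}
\|\Hess u\|_p\le C(\|u\|_p+\|\Delta u\|_p),\qquad u\in C_c^\infty(M).
\end{equation}
The link, due to G\"uneysu and Pigola \cite{GP15}, is the identity
\begin{equation}\label{eq:factor}
\Hess u=\nabla(\Delta_1+\kappa)^{-1/2}\circ d(\Delta+\kappa)^{-1/2}\,(\Delta u+\kappa u).
\end{equation}
Thus $\|\Hess u\|_p\le(C_0p^*)^2\|\Delta u+\kappa u\|_p$ whenever \eqref{eq:main} holds.

For $p>2$, \eqref{CZ} is known when the injectivity radius is positive and the Ricci curvature is bounded \cite{GP15}, or just bounded below \cite{MMPV24}. Cao, Cheng and Thalmaier \cite{CCT21} ask which conditions suffice without control of the injectivity radius. There are counterexamples of nonnegative sectional curvature \cite{MV21,HMRV21}, built on \cite{DN23}, but their Ricci curvature is unbounded. Since $V_1=Ric$, one would like to replace $Rm$ by $Ric$ in Theorem \ref{thm:HW} when $j=1$. This is impossible for every $p>2$.

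\begin{theorem}\label{thm:flat}
For each $n\ge4$ there is a complete Ricci-flat $n$-manifold on which, for every $p>2$ and every $\kappa>0$, \eqref{CZ} fails and $\nabla(\Delta_1+\kappa)^{-1/2}$ is unbounded on $L^p$.
\end{theorem}

The dimension is optimal, because $Ric$ determines $Rm$ when $n\le3$. The example is collapsed. Without collapsing, the answer changes.

\begin{theorem}\label{thm:Ric}
Suppose that $|Ric|\le n-1$ and $|B_1(x)|\ge v>0$ for all $x$. Let $\kappa>n-1$. Then $\nabla(\Delta_1+\kappa)^{-1/2}$ is bounded on $L^p$ and \eqref{CZ} holds, with constants depending only on $n,p,v,\kappa$, in each of the following cases:
\begin{itemize}
\item[(i)] $1<p<4$;
\item[(ii)] $n\le4$ and $1<p<\infty$.
\end{itemize}
For each $n\ge5$ there is such a manifold on which both conclusions fail at $p_0=10/(7-\sqrt{33})<8$.
\end{theorem}

The exponent $4$ comes from the work of Cheeger and Naber \cite{CN15}, who bounded $\Hess u$ locally in $L^p$, $p<4$, for bounded $u$ with bounded Laplacian. We do not decide the case $n\ge5$, $4\le p<p_0$.

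Our proof of Theorem \ref{thm:main} uses no derivative estimate for a heat kernel. We regard $\nabla$ as the restriction of a twisted Dirac operator $D$. The operator $D(D^2+\kappa)^{-1/2}$ is self-adjoint, so a bound for $p<2$ is also a bound for $p>2$. This is a variant of the duality between functions and $1$-forms in \cite{Bak87,CD03}. Finally, $D^2$ and $\Delta_j$ differ by a potential, and we compare their square roots by a positive scalar operator.

\section{Preliminary}

Bundles are Hermitian, of finite rank, with a metric connection. Real bundles are complexified. The volume of a set $A$ is $|A|$. By completeness, $C_c^\infty$ is dense in $W^{1,2}$. An $L^p$ bound for an operator defined on $L^2$ means a bound on $L^2\cap L^p$. Inequalities between positivity preserving operators are understood pointwise on nonnegative functions.

\subsection{Hodge Laplacian and twisted Dirac operator}
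Given a bundle $E$, let $S=\Lambda^\bullet T^*M\otimes E$ and $D=d^\nabla+(d^\nabla)^*$. The Weitzenb\"ock formula \cite[II.8]{LM89} reads
\[
D^2=\nabla^*\nabla+\mathcal R,
\]
where $\mathcal R$ is a symmetric endomorphism, linear in $Rm$ and the curvature of $E$. We identify $E$ with the parallel subbundle $\Lambda^0\otimes E$. Then $Du=\nabla u$ for sections of $E$. Fix $c_n\geq 1$ such that
\begin{equation}\label{eq:cn}
|\mathcal R|\le c_n|Rm|\quad\text{and}\quad|V_j|\le c_n|Rm|\qquad\text{when }E=\Lambda^jT^*M,\ 0\le j\le n.
\end{equation}
The operator $D$ is essentially self-adjoint on $C_c^\infty$ \cite[II.5]{LM89}. The usual proof, by local regularity and cutoff functions, still applies after adding a locally bounded symmetric endomorphism to $D$.

\subsection{Domination}
We consider operators $L=\nabla^*\nabla+U$ that are nonnegative on $C_c^\infty$, where $U$ is a locally bounded measurable symmetric endomorphism. We always take the Friedrichs extension.

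\begin{definition}
(a) $L$ is \emph{regular} if there are $c,C>0$ such that
\[
\int|U||u|^2\le C\|u\|_{W^{1,2}}^2,\qquad\langle Lu,u\rangle\ge c\|u\|_{W^{1,2}}^2\qquad(u\in C_c^\infty).
\]
In this case $L^{1/2}$ is invertible and has domain $W^{1,2}$.

(b) A nonnegative scalar operator $\ell=\Delta+U'$ \emph{dominates} $L$ if $U\ge U'$.

(c) A \emph{$\Theta$-weight} for $\ell$ is a function $h$ with $1\le h\le\Theta$ and $e^{-t\ell}h\le h$ for all $t>0$. Equivalently, $1\le h\le\Theta$ and $e^{-t\ell}$ contracts the norm $\|f\|_{1,h}=\int|f|h$.
\end{definition}

If $U'\ge0$, then $h=1$ is a weight. If $\ell$ dominates $L$, then
\begin{equation}\label{eq:dom}
|e^{-tL}f|\le e^{-t\ell}|f|,\qquad|e^{-t\sqrt L}f|\le e^{-t\sqrt\ell}|f|.
\end{equation}
The first inequality is the semigroup form of Kato's inequality \cite{HSU77}, applied on an exhaustion of $M$. The second follows by subordination. In particular, $e^{-t\sqrt L}$ contracts $\|\cdot\|_{1,h}$ for every weight $h$ of $\ell$.

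\subsection{Harmonic radius}
This subsection is used only for Theorem \ref{thm:Ric}. Let $r(x)$ be the supremum of those $s\le1$ for which $B_s(x)$ carries a harmonic chart with $\frac12\delta_{ab}\le g_{ab}\le2\delta_{ab}$ and $s|\partial g_{ab}|\le1$. Restricting charts to smaller balls shows that $r$ is $1$-Lipschitz. If $|Ric|\le n-1$, the elliptic equation for $g_{ab}$ gives scale-invariant interior $W^{2,q}$ bounds \cite{And90}. Hence
\begin{equation}\label{eq:harm}
\Big(\fint_{B_{r(x)/2}(x)}|Rm|^q\Big)^{1/q}\le C(n,q)\,r(x)^{-2},\qquad 1\le q<\infty.
\end{equation}

\begin{theorem}[\cite{CN15}]\label{thm:CN}
If $|Ric|\le n-1$ and $|B_1(x)|\ge v$, then $\fint_{B_1(x)}r^{-a}\le C(n,v,a)$ for $0<a<4$. The singular set of a pointed Gromov--Hausdorff limit of such manifolds has Hausdorff dimension at most $n-4$.
\end{theorem}

\section{Boundedness of Riesz type operators for $p\le2$}

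The decomposition below is that of \cite{OSS26,CJLL26}; see \cite{Ouh26} for semigroups that do not preserve positivity. We need it for bundles and with a weight, so we include a proof. It uses a penalization in the manner of Brezis and Strauss \cite{BS73}.

\begin{proposition}\label{prop:weak}
Let $L$ be dominated by an operator that has a $\Theta$-weight $h$, and suppose that $\operatorname{Dom}L^{1/2}\subset W^{1,2}$. Let $Pu=a\nabla u+bu$, where $a,b$ are locally bounded bundle maps, and assume that $\|Pu\|_2\le N\|L^{1/2}u\|_2$ on $\operatorname{Dom}L^{1/2}$. Then
\[
|\{|PL^{-1/2}f|>s\}|\le\frac{2N\Theta}{s}\|f\|_1,\qquad
\|PL^{-1/2}\|_{p,p}\le CN\Theta\,p^*\quad(1<p\le2),
\]
where $C$ is absolute.
\end{proposition}

If $L$ is not invertible, $PL^{-1/2}$ means the strong $L^2$ limit of $P(L^{1/2}+\epsilon)^{-1}$ as $\epsilon\downarrow0$. The limit exists because $L^{1/2}(L^{1/2}+\epsilon)^{-1}$ converges strongly.

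\begin{proof}
Fix $f\in L^1\cap L^2$ and $\lambda,\epsilon>0$, and put $A=L^{1/2}+\epsilon$. For $k\ge1$, the operator $(A+k)^{-1}$ has norm at most $(k+\epsilon)^{-1}$ for both $\|\cdot\|_2$ and $\|\cdot\|_{1,h}$.

\textbf{Step 1: Penalization.}
In the fiber over $x$, let $\Pi$ be the nearest point projection onto the closed ball of radius $\lambda h(x)$. The map $\xi\mapsto\xi-\Pi\xi$ is $1$-Lipschitz and vanishes at $0$. Hence
\[
u\longmapsto(A+k)^{-1}\big(f+ku-\Pi(ku)\big)
\]
is a strict contraction of $L^1\cap L^2$ with the sum of the two norms. Let $u_k$ be its fixed point, and set $g_k=\Pi(ku_k)$ and $z_k=u_k-g_k/k$. Then $Au_k+g_k=f$ and $k|z_k|=k|u_k|-|g_k|$. The fixed point equation gives
\[
k\|u_k\|_{1,h}\le\|f\|_{1,h}+k\|u_k\|_{1,h}-\|g_k\|_{1,h},
\]
so $\|g_k\|_{1,h}\le\Theta\|f\|_1$. Moreover $|g_k|\le\lambda h$, with equality where $z_k\ne0$. Therefore
\begin{equation}\label{eq:gk}
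\|g_k\|_2^2\le\lambda\Theta\|f\|_1,\qquad|\{z_k\ne0\}|\le\lambda^{-1}\Theta\|f\|_1.
\end{equation}

\textbf{Step 2: The limit.}
Where $z_k\neq0$, it is a positive multiple of $g_k$, and $|g_k|\ge|g_m|$. Thus $\operatorname{Re}\langle g_k-g_m,z_k-z_m\rangle\ge0$, and
\[
\epsilon\|u_k-u_m\|_2^2\le-\operatorname{Re}\langle g_k-g_m,u_k-u_m\rangle
\le\|g_k-g_m\|_2\Big\|\frac{g_k}k-\frac{g_m}m\Big\|_2\longrightarrow0.
\]
So $u_k$ and $z_k$ have a common $L^2$ limit $u$. Along a subsequence, $z_k\to u$ almost everywhere and $g_k\rightharpoonup g$ in $L^2$. Then $u=A^{-1}(f-g)$. By weak lower semicontinuity and Fatou's lemma, \eqref{eq:gk} holds for $g,u$ in place of $g_k,z_k$.

\textbf{Step 3: Conclusion.}
Since $u\in W^{1,2}$, we have $Pu=0$ almost everywhere on $\{u=0\}$. On that set $PA^{-1}f=PA^{-1}g$. Chebyshev's inequality gives
\[
|\{|PA^{-1}f|>s\}|\le|\{u\ne0\}|+\frac{N^2}{s^2}\|g\|_2^2
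\le\Big(\frac1\lambda+\frac{N^2\lambda}{s^2}\Big)\Theta\|f\|_1.
\]
Take $\lambda=s/N$ and let $\epsilon\downarrow0$. The $L^p$ bound follows from the Marcinkiewicz theorem for $p\le3/2$, and then from the Riesz--Thorin theorem for $3/2\le p\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
The operator $L=\Delta_j+\kappa$ is dominated by $\Delta$, and $\|\nabla u\|_2\le\|L^{1/2}u\|_2$. Apply Proposition \ref{prop:weak} with $P=\nabla$ and $N=\Theta=1$.
\end{proof}

\section{Square root estimate}

For a regular operator $L$ and $f\in L^2$, define
\[
G_Lf:=\int_0^\infty|e^{-t\sqrt L}f|\,dt.
\]
If a regular operator $\ell$ dominates $L$, then \eqref{eq:dom} gives
\begin{equation}\label{eq:G}
G_Lf\le\ell^{-1/2}|f|.
\end{equation}

\begin{lemma}\label{lm:sqrt}
Let $L_i=\nabla^*\nabla+U_i$, $i=0,1$, be regular operators on the same bundle. For $f\in L^2$ and $g\in C_c^\infty$,
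\[
\big|\langle L_1^{1/2}L_0^{-1/2}f-f,g\rangle\big|\le\int|U_1-U_0|\;G_{L_0}f\;G_{L_1}g.
\]
\end{lemma}

\begin{proof}
Put $A_i=L_i^{1/2}$, $u_t=e^{-tA_0}A_0^{-1}f$ and $g_t=e^{-tA_1}g$. The function
\[
\phi(t)=\langle u_t,A_1g_t\rangle-\langle A_0u_t,g_t\rangle
\]
is continuous on $[0,\infty)$ and tends to $0$ at infinity. Since $u_0\in W^{1,2}=\operatorname{Dom}A_1$, the quantity to be estimated is $|\phi(0)|$. For $t>0$ the mixed terms in $\phi'$ cancel, leaving
\[
\phi'(t)=\langle L_0u_t,g_t\rangle-\langle u_t,L_1g_t\rangle=\int\langle(U_0-U_1)u_t,g_t\rangle.
\]
Now $u_t=\int_t^\infty e^{-sA_0}f\,ds$, so $|u_t|\le G_{L_0}f$. Integrating in $t$ proves the lemma.
\end{proof}

From now on, write $I=(\Delta+\kappa)^{-1/2}$. The operator $IwI$ is symmetric, so duality and interpolation give
\begin{equation}\label{eq:interp}
[w]_{s,\kappa}\le[w]_{p,\kappa}=[w]_{p',\kappa}\qquad\text{for $s$ between $p$ and $p'$}.
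\end{equation}
Since $[w]_{2,\kappa}=\|w^{1/2}I\|_{2,2}^2$, Kato's inequality yields, on every bundle,
\begin{equation}\label{eq:form}
\int w|u|^2\le[w]_{p,\kappa}\big(\|\nabla u\|_2^2+\kappa\|u\|_2^2\big).
\end{equation}

\begin{lemma}\label{lm:pert}
Let $w\ge0$ be locally bounded with $[w]_{p,\kappa}\le\frac12$. Then $\ell=\Delta+\kappa-w$ is regular, and
\begin{equation}\label{eq:pert}
\int w\,(\ell^{-1/2}f)(\ell^{-1/2}g)\le2\|f\|_p\|g\|_{p'}\qquad(f,g\ge0).
\end{equation}
If in addition $\|(\Delta+\kappa)^{-1}w\|_\infty\le\frac12$, then $\ell$ has a $2$-weight.
\end{lemma}

\begin{proof}
Regularity follows from \eqref{eq:form}. For $s\ge0$ let $R_s=(\Delta+\kappa+s)^{-1}$, so that $R_s\le I^2$. As $\|R_s^{1/2}wR_s^{1/2}\|_{2,2}\le\frac12$, we have
\[
(\ell+s)^{-1}=\sum_{m\ge0}R_s(wR_s)^m\le R_s\sum_{m\ge0}(wI^2)^m.
\]
Integration against $\pi^{-1}s^{-1/2}ds$ gives
\[
\ell^{-1/2}\le I\sum_{m\ge0}(wI^2)^m=\Sigma I,\qquad\Sigma:=\sum_{m\ge0}(IwI)^m.
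\]
Transposing, $\ell^{-1/2}\le I\Sigma$. The norm of $\Sigma$ on $L^p$ and on $L^{p'}$ is at most $2$. So the integral in \eqref{eq:pert} is at most $\frac12\|\Sigma f\|_p\|\Sigma g\|_{p'}\le2\|f\|_p\|g\|_{p'}$.

For the last assertion let $h=\sum_{m\ge0}(R_0w)^m1$. Then $1\le h\le2$ and $h=1+R_0(wh)$. From $sR_s1\le1$ and $sR_sR_0=R_0-R_s$ we get
\[
sR_sh+R_s(wh)\le h.
\]
Iterating this inequality gives $s(\ell+s)^{-1}h\le h$. Hence $s(\ell+s)^{-1}$ contracts $\|\cdot\|_{1,h}$. By Fatou's lemma, so does $e^{-t\ell}=\lim_m(1+t\ell/m)^{-m}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Theorem \ref{thm:main} is the case $E=\Lambda^jT^*M$, $V=V_j$, $w=c_n|Rm|$ of the next theorem, with $\varepsilon_n=1/(2c_n)$.

\begin{theorem}\label{thm:bundle}
Let $V$ be a measurable symmetric endomorphism of a bundle $E$. Let $w\ge\max\{|\mathcal R|,|V|\}$ be locally bounded. If $1<p<\infty$ and $[w]_{p,\kappa}\le\frac12$, then
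\[
\|\nabla(\nabla^*\nabla+V+\kappa)^{-1/2}\|_{p,p}\le C_0\,p^*
\]
with an absolute constant $C_0$.
\end{theorem}

\begin{proof}
Extend $V$ by zero to $S$, and consider on $S$ the operators
\[
L_0=\nabla^*\nabla+\kappa,\qquad L=L_0+V,\qquad H=L_0+\mathcal R.
\]
They are regular by \eqref{eq:form}, and $\ell=\Delta+\kappa-w$ dominates each of them.

\textbf{Step 1: Comparison.}
Any two of the potentials differ by at most $2w$. Lemma \ref{lm:sqrt}, \eqref{eq:G} and \eqref{eq:pert} give
\begin{equation}\label{eq:five}
\|X^{1/2}Y^{-1/2}\|_{s,s}\le5\qquad\text{for }X,Y\in\{L_0,L,H\},\ s\in\{p,p'\}.
\end{equation}

\textbf{Step 2: Duality.}
The self-adjoint operators $H$ and $D^2+\kappa$ have the same form on their common form core $C_c^\infty$, so they coincide. Thus $T=DH^{-1/2}$ is a bounded real function of $D$, and is self-adjoint.

Let $s=\min\{p,p'\}$. By \eqref{eq:form}, $\|Du\|_2^2\le\frac32\|L_0^{1/2}u\|_2^2$. Proposition \ref{prop:weak} with $h=1$ gives $\|DL_0^{-1/2}\|_{s,s}\le Cp^*$. Since $T=(DL_0^{-1/2})(L_0^{1/2}H^{-1/2})$, we obtain
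\[
\|T\|_{p,p}=\|T\|_{s,s}\le5Cp^*.
\]

\textbf{Step 3: Restriction to $E$.}
If $f$ is a section of $E$, so is $L^{-1/2}f$. Therefore
\[
\nabla L^{-1/2}f=DL^{-1/2}f=T\,H^{1/2}L^{-1/2}f.
\]
By \eqref{eq:five}, its $L^p$ norm is at most $25Cp^*\|f\|_p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
(i) The first claim holds because $[\,|Rm|\,]_{p,\kappa}\le\Lambda/\kappa$. For the second, apply the first with $\kappa_1=\kappa+\Lambda/\varepsilon_n$. Both $\Delta_j+\kappa$ and $\Delta_j+\kappa_1$ are regular and dominated by $\Delta+\kappa-K$. Lemma \ref{lm:sqrt} and \eqref{eq:G} then give
\[
\|(\Delta_j+\kappa_1)^{1/2}(\Delta_j+\kappa)^{-1/2}\|_{p,p}\le1+\frac{\kappa_1-\kappa}{\kappa-K}.
\]

(ii) Let $\kappa\ge1$ and $s=\min\{p,p'\}$. Apply Proposition \ref{prop:weak} to $L=\Delta+\kappa$, with $P$ the multiplication by $|Rm|$. It gives $\|\,|Rm|I\,\|_{s,s}\le C\Lambda p^*$. Since $\|I\|_{s,s}\le\kappa^{-1/2}$, we get $[\,|Rm|\,]_{p,\kappa}\le C\Lambda p^*\kappa^{-1/2}$, and Theorem \ref{thm:main} applies.
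\end{proof}

\section{Integral curvature bounds}\label{sec:Lq}

We prove the positive part of Theorem \ref{thm:Lq}. Rescale so that $\rho=1$, and let $w=c_n|Rm|$. If $\varepsilon(n,q)$ is small, the volume comparison of Petersen--Wei \cite{PW01} and the bound of Dai--Wei--Zhang \cite{DWZ18} for the scalar heat kernel $p_t$ give, for $0<s\le t\le1$,
\[
|B_t(x)|\le C\Big(\frac ts\Big)^n|B_s(x)|,\qquad
p_t(x,y)\le\frac{Ce^{-d^2(x,y)/Ct}}{|B_{\sqrt t}(x)|^{1/2}|B_{\sqrt t}(y)|^{1/2}}.
\]
Let $\mathcal K$ be the operator with the symmetric kernel $|B_1(x)|^{-1/2}|B_1(y)|^{-1/2}e^{-d^2(x,y)/C}$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
e^{-t\Delta}f\le Ct^{-n/2a}\big(\mathcal K(f^a)\big)^{1/a}\qquad(f\ge0,\ a\ge1,\ 0<t\le1).
\end{equation}
As $M$ is a length space, local doubling implies that $|B_1(y)|\le Ce^{Cd(x,y)}|B_1(x)|$, and that a ball of radius $R$ is covered by $Ce^{CR}$ unit balls. Summing \eqref{eq:Lq} over unit balls gives
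\begin{equation}\label{eq:Kw}
\mathcal K(1+w^q)\le C.
\end{equation}

\begin{lemma}\label{lm:Lq}
Let $n/2<q<n$ and $p=nq/(n-q)$. Then \eqref{eq:jensen} and \eqref{eq:Kw} imply $[w]_{p,\kappa}\le C\kappa^{-(1-n/2q)}$ for $\kappa\ge1$.
\end{lemma}

\begin{proof}
Put $J=\int_0^1t^{-1/2}e^{-\kappa t}e^{-t\Delta}dt$. Then $I\le J\sum_{m\ge0}e^{-m}e^{-m\Delta}$, and the sum has norm at most $2$ on every $L^s$. It therefore suffices to estimate $\int w\,Jf\,Jg$ for $f,g\ge0$.

Since $p>n$ and $1-n/p=2-n/q$, \eqref{eq:jensen} gives
\[
Jf\le C\kappa^{-(1-n/2q)}\big(\mathcal K(f^p)\big)^{1/p}.
\]
For $g$ we use Hedberg's splitting \cite{Hed72}. Let $\mathbf Mg=\sup_{t>0}e^{-t\Delta}g$. Since $p'<n$, for every $\tau>0$ we have
\[
Jg\le C\tau^{1/2}\,\mathbf Mg+C\tau^{1/2-n/2p'}\big(\mathcal K(g^{p'})\big)^{1/p'}.
\]
Optimizing in $\tau$ and using $1-p'/n=p'/q'$, we find
\[
Jg\le C\big(\mathcal K(g^{p'})\big)^{1/n}(\mathbf Mg)^{p'/q'}.
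\]
Now write $w=w^{q/p}w^{q/n}$ and apply H\"older's inequality with exponents $p,n,q'$:
\[
\int w\,Jf\,Jg\le C\kappa^{-(1-n/2q)}
\Big(\int w^q\mathcal K(f^p)\Big)^{1/p}\Big(\int w^q\mathcal K(g^{p'})\Big)^{1/n}\|\mathbf Mg\|_{p'}^{p'/q'}.
\]
By symmetry of $\mathcal K$ and \eqref{eq:Kw}, the two integrals are at most $C\|f\|_p^p$ and $C\|g\|_{p'}^{p'}$. The maximal theorem for symmetric contraction semigroups \cite{Ste70} gives $\|\mathbf Mg\|_{p'}\le C\|g\|_{p'}$. Since $p'/n+p'/q'=1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem \ref{thm:Lq}]
Let $p\ge2$. If $q<n$, Lemma \ref{lm:Lq} and \eqref{eq:interp} show that $[w]_{p,\kappa}\le\frac12$ for large $\kappa$, and Theorem \ref{thm:main} applies. If $q\ge n$, then \eqref{eq:Kw} also holds for every smaller exponent, and we use one sufficiently close to $n$.

Let $p<2$. By \eqref{eq:jensen} and \eqref{eq:Kw}, $e^{-t\Delta}w\le C\min\{t,1\}^{-n/2q}$. So for large $\kappa$ we have $\|(\Delta+\kappa)^{-1}w\|_\infty\le\frac12$, as well as $[w]_{2,\kappa}\le\frac12$. By Lemma \ref{lm:pert} and \eqref{eq:form}, Proposition \ref{prop:weak} applies to $L=\Delta_j+\kappa$ and $P=\nabla$, with $\Theta=2$ and $N=\sqrt2$.
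\end{proof}

\section{Noncollapsed manifolds with bounded Ricci curvature}

In this section we assume the hypotheses of Theorem \ref{thm:Ric}. Constants may depend on $n,v,\kappa$ and the parameters in each statement. The curvature need not be a small multiplier here. We compensate by adding to $D$ a mass term of size $1/r$, as in the operators of Callias \cite{Cal78}.

\subsection{A Hardy inequality}

\begin{lemma}\label{lm:hardy}
If $0<\beta\le1$, $1<p<4/\beta$ and $\nu>0$, then $\|r^{-\beta}(\Delta+\nu)^{-\beta/2}\|_{p,p}\le C$.
\end{lemma}

\begin{proof}
Let $0<a<4$ and $s\le1$. By volume comparison, Theorem \ref{thm:CN} applies to the metric $s^{-2}g$. It gives $\fint_{B_s(x)}r^{-a}\le Cs^{-a}$. Since $r$ is $1$-Lipschitz, this improves to $C(r(x)+s)^{-a}$. Averages over balls of radius greater than $1$ are bounded, by a covering argument. Summing the Gaussian bound of \cite{LY86} over dyadic annuli, we obtain $e^{-t\Delta}r^{-a}\le C(r+\sqrt t)^{-a}$ for $t\le1$. Hence also $e^{-t\Delta}r^{-a}\le C$ for $t\ge1$. With $J=(\Delta+\nu)^{-\beta/2}$, integration in $t$ gives
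\begin{equation}\label{eq:schur}
J(r^{-a})\le Cr^{\beta-a},\qquad\beta<a<4.
\end{equation}
Let $\phi=r^{-\beta-\eta}$, where $\eta>0$ satisfies $(\beta+\eta)p<4$. For $f\ge0$, H\"older's inequality gives $(Jf)^p\le(J\phi)^{p-1}J(f^p\phi^{1-p})$. Using \eqref{eq:schur} twice, together with the symmetry of $J$, we get
\[
\int r^{-\beta p}(Jf)^p\le C\int f^p\phi^{1-p}J\big(r^{-\beta p-\eta(p-1)}\big)\le C\int f^p.\qedhere
\]
\end{proof}

\subsection{A Dirac operator with mass}
Put $Q=r^{-1}+r|Rm|$. This function is locally Lipschitz, and $1+|Rm|\le Q/r\le Q^2$.

\begin{lemma}\label{lm:h}
There are $b\ge2$ and $\Theta$, depending only on $n$, and $h\in C^2(M)$ such that $1\le h\le\Theta$ and
\[
\Delta h\ge\big((2c_n+1)Q^2-\tfrac12b^2r^{-2}\big)h.
\]
\end{lemma}

\begin{proof}
Choose a maximal disjoint family of balls $B_{r_i/100}(x_i)$, where $r_i=r(x_i)$. The balls $B_{r_i/40}(x_i)$ cover $M$. The balls $B_{r_i/2}(x_i)$ form a locally finite family with overlap at most $C(n)$.

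In a harmonic chart centered at $x_i$, let $\Omega_i\subset B_{r_i/2}(x_i)$ be the coordinate ball of radius $r_i/4$. Take $\chi_i\in C_c^\infty(\Omega_i)$ with $0\le\chi_i\le1$, with $\chi_i=1$ on $B_{r_i/40}(x_i)$, and with $r_i|\nabla\chi_i|+r_i^2|\Delta\chi_i|\le C$. Solve
\[
\Delta\psi_i=(2c_n+1)Q^2\ \text{ in }\Omega_i,\qquad\psi_i=0\ \text{ on }\partial\Omega_i.
\]
By \eqref{eq:harm}, the normalized $L^{2n}$ norm of $r_i^2Q^2$ on $\Omega_i$ is bounded. Elliptic estimates give $\psi_i\in C^2(\Omega_i)$, $0\le\psi_i\le C$ and $|\nabla\psi_i|\le C/r_i$. Hence $\psi=\sum_i\chi_i\psi_i$ satisfies
\[
0\le\psi\le C,\qquad|\nabla\psi|\le C/r,\qquad\Delta\psi\ge(2c_n+1)Q^2-Cr^{-2}.
\]
Take $h=e^\psi$, for which $\Delta h=(\Delta\psi-|\nabla\psi|^2)h$.
\end{proof}

He \cite[Theorem A]{He26} proved an estimate of the following shape for functions, by a different method and with a scale built from the negative part of $Ric$.

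\begin{proposition}\label{prop:mass}
Let $L=\Delta_1+\kappa$ and $2\le p<\infty$. For $f\in C_c^\infty(T^*M)$,
\[
\|\nabla L^{-1/2}f\|_p\le C\big(\|f\|_p+\|r^{-1}G_Lf\|_p\big).
\]
\end{proposition}

\begin{proof}
Take $E=T^*M$. Let $\gamma=(-1)^k$ on $\Lambda^k\otimes E$, and put $\widetilde D=D+br^{-1}\gamma$. Since $\gamma$ anticommutes with $D$,
\[
H:=\widetilde D^2=\nabla^*\nabla+U_1,\qquad U_1=\mathcal R+b^2r^{-2}+b\,\mathbf c(d(r^{-1}))\gamma,
\]
where $\mathbf c$ is Clifford multiplication. As $|d(r^{-1})|\le r^{-2}$ and $b\ge2$, we have
\[
U_1\ge\tfrac12b^2r^{-2}-c_nQ^2,\qquad|U_1|\le CQ/r.
\]
Let $\ell=\Delta+\frac12b^2r^{-2}-c_nQ^2$. Multiply the inequality of Lemma \ref{lm:h} by $|u|^2/h$, integrate by parts and use Kato's inequality. For a compactly supported section $u$ of any bundle, this gives
\begin{equation}\label{eq:Q}
(2c_n+1)\|Qu\|_2^2\le\|\nabla u\|_2^2+\tfrac12b^2\|u/r\|_2^2.
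\end{equation}
It follows that the forms of $\ell$ and $H$ are at least $\frac12(\|\nabla u\|_2^2+\|Qu\|_2^2)$. By Lemma \ref{lm:hardy}, the right side of \eqref{eq:Q} is at most $C\|u\|_{W^{1,2}}^2$. Thus $\ell$ and $H$ are regular, and $\ell$ dominates $H$. Also $\ell h\ge0$, so the maximum principle on an exhaustion of $M$ shows that $h$ is a $\Theta$-weight for $\ell$.

By Proposition \ref{prop:weak}, both $T=\widetilde DH^{-1/2}$ and $Q\ell^{-1/2}$ are bounded on $L^{p'}$. Being self-adjoint, $T$ is bounded on $L^p$.

Extend $L$ to $S$ by $\nabla^*\nabla+\kappa$ in positive degrees. It is regular, and its potential differs from $U_1$ by at most $CQ/r$. Lemma \ref{lm:sqrt} and \eqref{eq:G} give
\[
\big|\langle H^{1/2}L^{-1/2}f-f,g\rangle\big|
\le C\|r^{-1}G_Lf\|_p\,\big\|Q\ell^{-1/2}|g|\big\|_{p'}
\le C\|r^{-1}G_Lf\|_p\|g\|_{p'}.
\]
Finally, $\nabla L^{-1/2}f$ is the degree one component of $\widetilde DL^{-1/2}f=TH^{1/2}L^{-1/2}f$.
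\end{proof}

\subsection{Decay of $1$-forms in dimension four}
At an isolated orbifold point, every invariant covector vanishes. The next lemma is a quantitative form of this fact. The counting of scales follows the quantitative differentiation used in \cite{CN15}.

\begin{lemma}\label{lm:decay}
Let $n=4$, $0<\alpha<1$ and $R\le1$. If $(\partial_t+\Delta_1)\omega=0$ on $P_R:=B_R(x)\times(-R^2,0]$, then
\[
|\omega|(x,0)\le C\Big(\frac{r(x)}R\Big)^\alpha\sup_{P_R}|\omega|.
\]
\end{lemma}

\begin{proof}
Let $\mathcal V(s)\in(0,1]$ be the ratio of $|B_s(x)|$ to the volume of a hyperbolic ball of radius $s$. It is nonincreasing. Call $s$ \emph{$\delta$-good} if
\[
r(x)/\delta\le s\le\delta\quad\text{and}\quad\mathcal V(\delta s)-\mathcal V(s/\delta)\le\delta.
\]
We claim that there are $\theta,\delta\in(0,\frac14)$, depending only on $\alpha$ and $v$, such that
\begin{equation}\label{eq:step}
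\sup_{P_{\theta s}}|\omega|\le\theta^\alpha\sup_{P_s}|\omega|
\end{equation}
for every $\delta$-good $s$ and every solution on $P_s$.

The number $\theta$ is fixed below. Suppose that the claim fails along a sequence $\delta_i\to0$. Rescale the counterexamples $(M_i,x_i,\omega_i)$ so that $s_i=1$ and $\sup_{P_1}|\omega_i|=1$. Then $|Ric|\to0$, and the harmonic radius at $x_i$ tends to $0$.

By volume convergence and the volume cone theorem \cite{CC96,CC97}, a subsequence converges to a noncollapsed metric cone $X$, and $x_i$ converges to its vertex $o$. The singular set of $X$ is invariant under dilations. By Theorem \ref{thm:CN} it contains no ray, so it lies in $\{o\}$. Away from $o$ the limit is smooth and Ricci-flat, and the metrics converge in $C^1$ and weakly in every $W^{2,q}$ \cite{And90,CC97}. The cross-section is an Einstein $3$-manifold, connected by the splitting theorem. Hence $X=\IR^4/\Gamma$, where $\Gamma\subset O(4)$ acts freely on $S^3$. The group $\Gamma$ is nontrivial, since otherwise the harmonic radius at $x_i$ would be bounded below \cite{And90}.

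Apply interior $W^{2,1}_q$ estimates in harmonic charts. A subsequence of $\omega_i$ converges, locally uniformly away from $o$, to a solution $\omega$ with $|\omega|\le1$. Lift $\omega$ to the punctured unit ball of $\IR^4$. Its components are bounded caloric functions, so they extend smoothly across the origin. The covector $\omega(0,t)$ is fixed by $\Gamma$ and therefore vanishes. The Euclidean gradient estimate gives $|\omega(y,t)|\le C_1|y|$ on $P_{1/2}$, with $C_1$ absolute.

Since $(\partial_t+\Delta)|\omega_i|\le3|\omega_i|$ weakly, the parabolic mean value inequality \cite[Chapter 5]{Sal02} gives
\[
\sup_{P_\theta}|\omega_i|\le C_2\Big(\fint_{P_{2\theta}}|\omega_i|^2\Big)^{1/2},
\]
with $C_2$ absolute. Small balls about $x_i$ contribute uniformly little to this average, because $|\omega_i|\le1$. Hence $\limsup_i\sup_{P_\theta}|\omega_i|\le2C_1C_2\theta$. If $\theta$ is chosen with $2C_1C_2\theta<\theta^\alpha$, this is a contradiction. The claim is proved.

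Now consider the scales $s=\theta^kR\ge r(x)$, $k\ge0$. There are at least $\log(R/r(x))/\log(1/\theta)$ of them. The intervals $[\delta s,s/\delta]$ have overlap bounded in terms of $\delta$ and $\theta$, and the total variation of $\mathcal V$ is at most $1$. So all but $C(\delta,\theta)$ of these scales are $\delta$-good. Apply \eqref{eq:step} at the good scales and $P_{\theta s}\subset P_s$ at the others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Ric}, (i) and (ii)]
By \eqref{eq:factor} and Bakry's theorem, it suffices to bound the Riesz transform. Theorem \ref{thm:weak} covers $p\le2$, and Corollary \ref{cor:all}(i) covers $n\le3$. By \eqref{eq:G}, $G_Lf\le(\Delta+\kappa-n+1)^{-1/2}|f|$. So (i) follows from Proposition \ref{prop:mass} and Lemma \ref{lm:hardy} with $\beta=1$.

Let $n=4$ and $p\ge4$. Choose $0<\beta<4/p$ and put $\alpha=1-\beta$. Given $t>0$, let $R=\frac12\min\{\sqrt t,1\}$. Lemma \ref{lm:decay}, \eqref{eq:dom} and the parabolic Harnack inequality \cite{LY86} give
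\[
|e^{-t\Delta_1}f|\le C(r/R)^\alpha e^{3t}\,e^{-(t+R^2)\Delta}|f|.
\]
Use subordination, and then the variable $t+R^2\in[t,\frac54t]$. With $\nu=(\kappa-3)/2$, we obtain
\[
G_Lf\le\int_0^\infty e^{-\kappa t}|e^{-t\Delta_1}f|\,\frac{dt}{\sqrt{\pi t}}\le Cr^\alpha(\Delta+\nu)^{-\beta/2}|f|.
\]
Lemma \ref{lm:hardy} now gives $\|r^{-1}G_Lf\|_p\le C\|f\|_p$, and Proposition \ref{prop:mass} proves (ii).
\end{proof}

\section{Counterexamples}

\subsection{Proof of Theorem \ref{thm:flat}}
By \eqref{eq:factor} and Bakry's theorem, it suffices to disprove \eqref{CZ}. Taking products with flat tori, we may assume $n=4$.

We use the Gibbons--Hawking ansatz \cite{GH78} with infinitely many centers, as in \cite{AKL89}. For $k\ge1$, define subsets of $\IR^3$ by
\[
F_k=b_k+k^{-4}\{1,\dots,k\}^3,\qquad b_k=(10^{k+1},0,0),
\]
and put
\[
F=\bigcup_kF_k,\qquad\Phi(x)=1+\sum_{a\in F}\frac1{2|x-a|}.
\]
The series converges off $F$. There is a circle bundle over $\IR^3\setminus F$ with a connection form $\vartheta$ such that $d\vartheta=*d\Phi$. After one point is added over each $a\in F$, the metric
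\[
g=\Phi\,|dx|^2+\Phi^{-1}\vartheta^2
\]
is smooth and Ricci-flat on a manifold $M$, and the projection $x:M\to\IR^3$ is smooth and proper. Since $\Phi\ge1$, the projection is $1$-Lipschitz, so $M$ is complete. The volume measure projects to $2\pi\Phi\,dx$. For a function $u$ of $x$,
\[
|\nabla u|=\Phi^{-1/2}|\partial u|,\qquad\Delta u=-\Phi^{-1}\sum_i\partial_i^2u.
\]

Fix $\chi\in C_c^\infty(\{|y|<4\})$ with $\chi(y)=y_1$ for $|y|\le3$, and let
\[
u_k=\chi\big(k^3(x-b_k)\big)\in C_c^\infty(M).
\]
Consider the ball $\{|x-b_k|\le4k^{-3}\}$. There the clusters $F_m$, $m\ne k$, contribute at most $C$ in total to $\Phi$ and to $|\partial\Phi|$. The $k^3$ points of $F_k$ give $\Phi\ge k^6/12$, so $|\Delta u_k|\le C$. Each of these points contributes at most $Ck^{-6}$ to the integral of $\Phi$ over the ball. Hence
\begin{equation}\label{eq:upper}
\|u_k\|_p^p+\|\Delta u_k\|_p^p\le Ck^{-3}.
\end{equation}

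Next let $a\in F_k$ and $0<s=|x-a|\le ck^{-6}$, where $c<\frac12$. Write $\Phi=\frac1{2s}+\Psi$. Summing over $m\in\mathbb Z^3$ with $0<|m|\le2k$, we find
\[
0\le\Psi\le C+Ck^4\sum|m|^{-1}\le Ck^6,\qquad
|\partial\Psi|\le C+Ck^8\sum|m|^{-2}\le Ck^9.
\]
If $c$ is a small absolute constant, it follows that $\frac1{2s}\le\Phi\le\frac1s$ and $|\partial\Phi|\ge\frac1{4s^2}$. At these points $|\nabla u_k|=k^3\Phi^{-1/2}$, and so
\[
|\Hess u_k|\ge\big|\nabla|\nabla u_k|\big|=\tfrac12k^3\Phi^{-2}|\partial\Phi|\ge k^3/8.
\]
The $k^3$ regions $\{|x-a|\le ck^{-6}\}\subset M$ are disjoint, and each has volume at least $c'k^{-12}$. Therefore
\begin{equation}\label{eq:lower}
\|\Hess u_k\|_p^p\ge c'8^{-p}k^{3p-9}.
\end{equation}
By \eqref{eq:upper} and \eqref{eq:lower}, \eqref{CZ} would force $k^{3(p-2)}$ to stay bounded. So it fails for every $p>2$. \qed

\subsection{Sharpness in Theorem \ref{thm:Lq}}
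Let $n/2<q<n$. Fix a nonzero $\psi\in C_c^\infty(\{|x|<1\})$ on $\IR^n$. For $k\ge1$, let $a_k=10ke_1$ and $\delta_k=2^{-k}$. Define
\[
g=e^{2\varphi}(dx_1^2+dx_2^2)+\sum_{i\ge3}dx_i^2,\qquad
\varphi=\eta\sum_k\delta_k^{2-n/q}\psi\Big(\frac{x-a_k}{\delta_k}\Big).
\]
This metric is uniformly equivalent to the Euclidean one. We have $|Rm|\le C\eta\delta_k^{-n/q}$ on $\{|x-a_k|<\delta_k\}$, and $Rm=0$ outside these balls. Thus \eqref{eq:Lq} holds with $\rho=1$ when $\eta>0$ is small.

Since $\sqrt{\det g}\,g^{11}=1$, the function $x_1$ is harmonic. Also $|\nabla x_1|=e^{-\varphi}$. Let $u_k=\chi(x-a_k)$, where $\chi\in C_c^\infty(\{|y|<2\})$ equals $y_1$ for $|y|\le1$. The metric is Euclidean wherever $\Delta u_k\ne0$. So $du_k$ and $\Delta_1du_k=d\Delta u_k$ are bounded in $L^p$. On the other hand, for $p>nq/(n-q)$,
\[
\|\nabla du_k\|_p\ge\|\nabla e^{-\varphi}\|_{L^p(\{|x-a_k|<1\})}\ge c\,\delta_k^{1-n/q+n/p}\longrightarrow\infty.
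\]
Hence \eqref{CZ} fails, and $\nabla(\Delta_1+\kappa)^{-1}$ is unbounded on $L^p$.

The weight found in Section \ref{sec:Lq} shows that, for some $\kappa_0$, the semigroup $e^{-t(\Delta_1+\kappa_0)}$ is uniformly bounded on $L^1$. By duality and interpolation it is uniformly bounded on $L^p$. So $(\Delta_1+\kappa)^{-1/2}$ is bounded on $L^p$ for $\kappa>\kappa_0$, and $\nabla(\Delta_1+\kappa)^{-1/2}$ cannot be. \qed

\subsection{The dimension in Theorem \ref{thm:Ric}}
As before, it suffices to take $n=5$ and to disprove $(\mathrm{CZ}_{p_0})$. B\"ohm \cite{Boh99} constructed a complete Ricci-flat metric $g_B$ on $\IR^3\times S^2$ that is asymptotic to the cone
\[
\mathcal C=\Big((0,\infty)\times S^2\times S^2,\ dt^2+\tfrac{t^2}3(g_{S^2}+g_{S^2})\Big).
\]
The metrics $k^{-2}g_B$ converge smoothly to the cone metric on compact subsets of $\mathcal C$.

For each large $k$, take the compact region $\{t\le3\}$ of $k^{-2}g_B$. Interpolate on $\{1\le t\le2\}$ so that the metric is exactly conical for $t\ge2$. Attach a fixed compact connected piece that has two further boundary components, both round $4$-spheres with product collars. Join these blocks in a chain along the spheres, and cap off the first one. The resulting manifold $M$ is complete and has bounded Ricci curvature. It is noncollapsed by volume comparison, because $g_B$ has Euclidean volume growth. A fixed rescaling gives $|Ric|\le4$.

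If $(\mathrm{CZ}_{p_0})$ held on $M$, then letting $k\to\infty$ would give it for all $u\in C_c^\infty(\mathcal C\cap\{t<1\})$. Let $Y$ be a first spherical harmonic on one $S^2$ factor. Its eigenvalue on the cross-section is $6$. So $t^\sigma Y$ is harmonic when $\sigma(\sigma+3)=6$, and we take $\sigma=(\sqrt{33}-3)/2\in(1,2)$. Note that $(2-\sigma)p_0=5$. For a nonzero $\chi\in C_c^\infty(-2,-1)$, put
\[
u_m=\chi(m^{-1}\log t)\,t^\sigma Y.
\]
On $\{e^{-2m}<t<e^{-m}\}$ we have $|\Delta u_m|\le Cm^{-1}t^{\sigma-2}$ and
\[
\Hess u_m(\partial_t,\partial_t)=\big(\sigma(\sigma-1)\chi+O(m^{-1})\big)t^{\sigma-2}Y.
\]
Integrating against $t^4dt$ gives
\[
\|u_m\|_{p_0}\to0,\qquad\|\Delta u_m\|_{p_0}^{p_0}\le Cm^{1-p_0},\qquad\|\Hess u_m\|_{p_0}^{p_0}\ge cm.
\]
This contradiction completes the proof of Theorem \ref{thm:Ric}. \qed

\end{document}
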